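\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Or}{\mathrm{O}}
\newcommand{\Vol}{\mathrm{Vol}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bp}{\bar p}
\newcommand{\bq}{\bar q}
\newcommand{\lra}{\leftrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}

\title[A closed hyperbolic 4-manifold of Euler characteristic four]{A closed hyperbolic 4-manifold of Euler characteristic four, and a question of Chu and Reid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a closed hyperbolic $4$-manifold of Euler characteristic $4$, and a closed orientable one of Euler characteristic $8$. These have half the volume of the smallest examples in the literature. We also answer a question of Chu and Reid by finding a closed embedded orientable totally geodesic $3$-manifold in a cusped orientable hyperbolic $4$-manifold of Euler characteristic $2$.
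\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $W$ be a complete hyperbolic $4$-manifold of finite volume, so that $\Vol(W)=\frac{4\pi^2}{3}\chi(W)$ by the Gauss--Bonnet theorem. This paper asks how small $\chi(W)$ can be if $W$ is closed, or if $W$ is cusped but contains a closed embedded totally geodesic hypersurface.

In dimensions $2$ and $3$ the smallest closed orientable hyperbolic manifolds are the surfaces of genus two and the Weeks manifold \cite{GMM}. In dimension $4$, Ratcliffe and Tschantz \cite{RT} found many cusped manifolds with $\chi=1$, but much less is known about closed ones. The Davis manifold \cite{Da} has $\chi=26$. In 2005, by a computer search in the Coxeter group $[5,3,3,3]$, Conder and Maclachlan \cite{CM} found a closed non-orientable manifold with $\chi=8$, whose orientable double cover has $\chi=16$. Further examples of the same volume were given by Long \cite{Lo}, and these remain the smallest in the literature (see \cite{Mar}, and more recently \cite{Ch} and \cite{RSS}). Our first result halves both figures.

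\begin{theorem}
\label{main_closed}
There is a closed hyperbolic $4$-manifold with Euler characteristic $4$, and a closed orientable hyperbolic $4$-manifold with Euler characteristic $8$. More generally, every positive multiple of $4$ (resp.\ $8$) is the Euler characteristic of a closed (resp.\ closed orientable) hyperbolic $4$-manifold.
\end{theorem}

A closed orientable hyperbolic $4$-manifold has signature zero, and hence even Euler characteristic. Thus the minimal Euler characteristic of such a manifold is $2$, $4$, $6$ or $8$. We do not determine which.

The manifolds of Theorem \ref{main_closed} are built by gluing along closed totally geodesic $3$-manifolds. Such submanifolds are hard to find in small cusped manifolds. Chu and Reid \cite{CR} conjectured that a cusped orientable arithmetic hyperbolic $4$-manifold with $\chi=1$ never contains an embedded orientable one. They proved this for the $22$ orientable manifolds of \cite{RT}, and they obtained the same conclusion for Ivan\v{s}i\'c's link complement in $S^4$, which has $\chi=2$. The positive example described in \cite[Remark 5.5]{CR} has $\chi>700{,}000$. This led them to ask \cite[Question 7.5]{CR} whether any cusped orientable hyperbolic $4$-manifold with $\chi=1$ or $2$ contains such a submanifold. The answer is yes.

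\begin{theorem}
\label{main_cusped}
There is a cusped orientable finite volume hyperbolic $4$-manifold $W$ with $\chi(W)=2$ which contains a closed embedded orientable totally geodesic hyperbolic $3$-manifold $M$. The submanifold $M$ is non-separating and has volume $4.1169\ldots$.
\end{theorem}

The manifold $W$ is not arithmetic (see Remark \ref{nonarith}), and the case $\chi=1$ of the question is not addressed here.

Both proofs follow the same plan. A torsion-free subgroup of a Coxeter group has index divisible by the order of every finite subgroup, and in $[5,3,3,3]$ there is a finite subgroup of order $14400$. We work instead with simplices which have some vertices beyond the sphere at infinity. These have larger volume, but their finite subgroups are so much smaller that indices $480$ and $48$ suffice. The resulting manifolds have totally geodesic boundary, which we close up by a free involution. All of the verifications can be done by hand.

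The ingredients are classical. Truncated Coxeter simplices were studied by Im Hof \cite{IH} and Schlettwein \cite{Sch}, and the volumes of truncated orthoschemes were computed by Kellerhals \cite{Ke}. Detecting torsion-free subgroups by permutation representations and by reduction modulo a prime is the method of \cite{EM} and \cite{CM}. Closing up a boundary by a free involution is familiar from work on geometric boundaries (see \cite{LR} and \cite{KRS}). What is new here is the two permutation representations and the two involutions.

\section{Manifolds from truncated simplices}
\label{s:trunc}

We use the hyperboloid model of $\H^4$ in $\R^{4,1}$, and refer to \cite{Vi} for background on hyperbolic Coxeter polytopes.

\subsection{Truncated simplices}
\label{trunc}
Let $\Lambda$ be a Coxeter group with a set $S$ of five generators and with connected diagram. For $T\subset S$ let $\Lambda_T$ be the subgroup generated by $T$, and let $G=(-\cos(\pi/m_{st}))$ be the Gram matrix. We assume the following.
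\begin{enumerate}[(i)]
\item $G$ has signature $(4,1)$.
\item If $|T|\leq 3$, then $\Lambda_T$ is finite.
\item If $|T|=4$, then $\Lambda_T$ is finite, or is the reflection group of a Euclidean tetrahedron, or is the reflection group of a compact hyperbolic tetrahedron.
\end{enumerate}

We recall how these data determine a polytope. Choose a basis $(n_s)$ of $\R^{4,1}$ with Gram matrix $G$, and define $v_s$ by $\langle v_s,n_t\rangle=-\delta_{st}$. The $v_s$ are the vertices of a projective simplex with outward normals $n_s$, and their Gram matrix is $G^{-1}$. By Cramer's rule, $v_s$ is timelike, lightlike or spacelike according to which case of (iii) holds for $T=S\setminus\{s\}$.

For $s\neq t$, the $(s,t)$ cofactor of $G$ is a sum over the simple paths from $s$ to $t$ in the diagram. A path contributes the product of the numbers $\cos(\pi/m)$ along it, multiplied by the complementary principal minor of $G$. This is positive by (ii), and so $\langle v_s,v_t\rangle<0$. Again by (ii), the plane spanned by $v_s$ and $v_t$ is Lorentzian.

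It follows that every edge of the simplex meets $\H^4$. Moreover, if $v_s$ is spacelike, then $v_s^\perp$ separates $v_s$ from the other vertices, and the regions cut off by these hyperplanes are disjoint. Removing these regions leaves a Coxeter polytope $\Delta\subset\H^4$ of finite volume, which is compact unless some $v_s$ is lightlike. It has one facet for each $s\in S$, and one \emph{truncation facet} for each spacelike $v_s$. The latter is the compact tetrahedron of $\Lambda_{S\setminus\{s\}}$, and it is orthogonal to every facet that it meets.

The Euler characteristic of $\Lambda$ is given by Serre's formula \cite{Se}:
\begin{equation}
\label{euler}
\chi(\Lambda)=\sum_{T\,:\,|\Lambda_T|<\infty}\frac{(-1)^{|T|}}{|\Lambda_T|}.
\end{equation}

\subsection{Gluing}
Suppose that $\Lambda$ acts transitively on a finite set $\Phi$. Let $X(\Phi)$ be the quotient of $\Delta\times\Phi$ obtained by identifying $(y,\varphi)$ with $(y,s\varphi)$ whenever $y$ lies in the facet corresponding to $s\in S$.

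\begin{lemma}
\label{manifold}
Assume that every finite $\Lambda_T$ acts freely on $\Phi$. Then $X(\Phi)$ is a connected finite volume hyperbolic $4$-manifold with compact totally geodesic boundary, and $\chi(X(\Phi))=|\Phi|\,\chi(\Lambda)$. It is orientable if and only if $\Phi$ has a $2$-colouring which is reversed by every $s\in S$.
\end{lemma}

\begin{proof}
The union $C$ of the $\Lambda$-translates of $\Delta$ is convex. Since the truncation facets are orthogonal to their neighbours, $C$ is bounded by disjoint hyperplanes, tiled by the translates of those facets. We have $X(\Phi)=C/\Gamma$, where $\Gamma$ is the stabilizer of an element of $\Phi$. The stabilizer in $\Lambda$ of a point of $C$ is conjugate to a finite $\Lambda_T$, and so $\Gamma$ acts freely on $C$. As $C$ is contractible, $\chi(X(\Phi))=\chi(\Gamma)=[\Lambda:\Gamma]\,\chi(\Lambda)$. The last claim holds because the generators are reflections.
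\end{proof}

\begin{lemma}
\label{closeup}
Let $X$ be a finite volume hyperbolic $4$-manifold with compact totally geodesic boundary, and let $\iota$ be a fixed point free isometric involution of $\partial X$. Identifying $x$ with $\iota(x)$ for all $x\in\partial X$ produces a complete hyperbolic $4$-manifold $W$ without boundary, with $\chi(W)=\chi(X)$. If $X$ is oriented and $\iota$ reverses the boundary orientation, then $W$ is orientable.
\end{lemma}

\begin{proof}
Near the image of a boundary point, $W$ consists of two disjoint half-balls glued isometrically along their flat faces. Their orientations match when $\iota$ reverses the boundary orientation. The Euler characteristic is unchanged since $\partial X$ and $\partial X/\iota$ are closed $3$-manifolds.
\end{proof}

\section{An action of \texorpdfstring{$[3,5,3,5]$}{[3,5,3,5]} on the flags of four dodecahedra}
\label{s:action}

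In this section and the next, $\Lambda$ is the Coxeter group with diagram
\[
a\ \overset{3}{\text{------}}\ b\ \overset{5}{\text{------}}\ c\ \overset{3}{\text{------}}\ d\ \overset{5}{\text{------}}\ e .
\]
Let $\tau=(1+\sqrt5)/2$. The leading principal minors of $2G$ are $2$, $3$, $4-2\tau$, $5-4\tau$ and $8-8\tau$, so $G$ has signature $(4,1)$. The maximal finite subgroups of the form $\Lambda_T$ are
\begin{gather*}
K_1=\langle a\rangle\times\langle c,d,e\rangle,\qquad K_2=\langle a,b,c\rangle\times\langle e\rangle,\\
K_3=\langle a,b\rangle\times\langle d,e\rangle,\qquad K_4=\langle b,c,d\rangle,
\end{gather*}
of orders $240$, $240$, $60$ and $120$. The groups $\langle a,b,c,d\rangle$ and $\langle b,c,d,e\rangle$ are the cocompact tetrahedral groups $[3,5,3]$ and $[5,3,5]$. Hence $\Delta$ is compact and has two truncation facets. Grouping the terms of \eqref{euler} by $|T|$ gives
\begin{equation}
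\label{chi1}
\chi(\Lambda)=1-\frac52+\frac{61}{30}-\frac{11}{20}+\frac1{40}=\frac1{120}.
\end{equation}
We will define an action of $\Lambda$ on a set of $480$ elements.

\subsection{The generators \texorpdfstring{$a,c,d,e$}{a, c, d, e}}
Let $D\subset\R^3$ be the regular dodecahedron whose faces have as centres the cyclic permutations of $(0,\pm1,\pm\tau)$. We name faces by their centres. A \emph{flag} of $D$ is an incident triple consisting of a face, an edge and a vertex. Let $c$, $d$ and $e$ act on the set $\mathcal F$ of flags by changing only the face, only the edge and only the vertex respectively. This is a simply transitive action of $\langle c,d,e\rangle$, and it commutes with the isometries of $D$.

Put $\Phi=\mathcal F\times\{+,-\}\times\{1,2\}$. We let $c,d,e$ act on the first factor, and we let $a$ change the sign. This is a free action of $K_1$, with two orbits $\Phi_1$ and $\Phi_2$ distinguished by the last coordinate.

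Consider the isometries $h=\mathrm{diag}(-1,-1,1)$ and $m=\mathrm{diag}(1,1,-1)$ of $D$, and define commuting involutions $\sigma$ and $\mu$ of $\Phi$ by
\begin{align*}
\sigma(f,\pm,1)&=(hf,\pm,1), & \mu(f,\pm,1)&=(mf,\mp,1),\\
\sigma(f,\pm,2)&=(mf,\mp,2), & \mu(f,\pm,2)&=(hf,\pm,2).
\end{align*}
Set $\zeta=\sigma\mu$ and $V=\{1,\sigma,\mu,\zeta\}$. The group $V$ commutes with $K_1$. Since $h$ preserves no face of $D$, the group $V$ acts freely on the $48$ faces of our four copies of $D$. Hence $E=V\times\langle e\rangle\cong(\Z/2\Z)^3$ acts freely on $\Phi$. Note that $E$ commutes with $a$ and $c$.

We now choose representatives for the $60$ orbits of $E$. Here are four faces of $D$, each with its five neighbours listed anticlockwise.
\[
\begin{array}{l|ccccc}
 &0&1&2&3&4\\ \hline
P=(0,1,\tau)& hP&Q&R&T&hQ\\
Q=(\tau,0,1)& mQ&R&P&hP&hT\\
R=(1,\tau,0)& T&P&Q&mQ&mP\\
T=(-1,\tau,0)& R&mP&-Q&hQ&P
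\end{array}
\]
For $F$ one of these faces and $i\in\Z/5\Z$, let $F_i$ be the flag made of $F$, the edge it shares with its $i$-th neighbour, and the end of this edge that lies on the $(i+1)$-st neighbour. Define
\begin{gather*}
p_i=(P_i,+,1),\quad q_i=(Q_i,+,1),\quad r_i=(R_i,+,1),\quad t_i=(T_i,+,1),\\
\bp_i=ap_i,\qquad \bq_i=aq_i,
\end{gather*}
and use primes for the corresponding elements of $\Phi_2$. These $60$ elements represent the orbits of $E$, and we call them the \emph{basic flags}. For each of the twelve letters $x$ we have $dx_i=ex_{i+1}$, and hence $dex_i=x_{i-1}$. The reflection $m$ preserves $R$ and $T$, and sends $R_i$ to $eR_{-i}$ and $T_i$ to $eT_{-i}$. Therefore
\begin{equation}
\label{a_action}
ar_i=e\mu r_{-i},\quad at_i=e\mu t_{-i},\quad ar'_i=e\sigma r'_{-i},\quad at'_i=e\sigma t'_{-i}.
\end{equation}

The action of $c$ is read off from the list of neighbours. For instance, $P_4$ is the flag of $P$ on the edge shared with $hQ$, at the vertex shared with $hP$. Crossing that edge gives the image under $h$ of the flag of $Q$ on the edge shared with $hP$, at the vertex shared with $P$. Thus $cp_4=e\sigma q_3$. In this way we find that $c$ acts on $\Phi_1$ by the following transpositions and their $E$-translates; the last two columns are obtained from the first two by applying $a$.
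\begin{equation}
\label{c_action}
\begin{array}{ll@{\qquad}ll}
p_0\lra e\sigma p_0 & q_0\lra\mu\bq_0 & \bp_0\lra e\sigma\bp_0 & \bq_1\lra \mu r_3\\
p_1\lra eq_2 & q_1\lra er_2 & \bp_1\lra e\bq_2 & \bq_4\lra\zeta t_2\\
p_2\lra er_1 & q_4\lra e\sigma t_3 & \bp_2\lra\mu r_4 &\\
p_3\lra et_4 & r_0\lra et_0 & \bp_3\lra\mu t_1 &\\
p_4\lra e\sigma q_3 & & \bp_4\lra e\sigma\bq_3 &
\end{array}
\end{equation}
For the action on $\Phi_2$, add primes and interchange $\sigma$ and $\mu$.

\subsection{The generator \texorpdfstring{$b$}{b}}
Define $b$ to be the involution of $\Phi$ which commutes with $E$ and acts as follows, for all $i\in\Z/5\Z$.
\begin{equation}
\label{b_action}
\begin{array}{l@{\qquad\qquad}l}
t_i\lra p_{i+1} & \bp_i\lra e\mu\,\bp_{2-i}\\
t'_i\lra q_{i+4} & \bq_i\lra e\sigma\,\bq_{3-i}\\
r_i\lra \zeta\,\bp'_{i+2} & p'_i\lra e\mu\, p'_{4-i}\\
r'_i\lra \mu\, q'_{i+2} & \bq'_i\lra e\sigma\,\bq'_{4-i}
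\end{array}
\end{equation}
Each of the twelve letters occurs in exactly one of these eight rules, so $b$ is well defined.

\begin{prop}
\label{isaction}
The permutations $a,b,c,d,e$ define a transitive action of $\Lambda$ on $\Phi$, which commutes with $V$. The dihedral groups $\langle a,b\rangle$ and $\langle b,c\rangle$ act freely.
\end{prop}

\begin{proof}
Only the relations involving $b$ need to be checked. By definition $b$ commutes with $e$. Each rule in \eqref{b_action} has the form $x_i\mapsto gy_{i+k}$ or $x_i\mapsto egx_{k-i}$ with $g\in V$. As $dx_i=ex_{i+1}$ and $dex_i=x_{i-1}$, both forms commute with $d$.

By \eqref{a_action}, every row of \eqref{b_action} fits the pattern
\[
bx_i=gy_{i+k},\qquad b(ay_j)=e\nu\,(ay_{2k-j}),\qquad ax_i=e\nu x_{-i},
\]
for some $g,\nu\in V$ and $k\in\Z/5\Z$. Applying $b$ and $a$ alternately to $x_i$ gives
\[
x_i,\quad gy_{i+k},\quad g\,ay_{i+k},\quad e\nu g\,ay_{k-i},\quad e\nu g\,y_{k-i},\quad e\nu x_{-i},
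\]
and then $x_i$ again. These six elements are distinct, and the $E$-translates of these cycles cover $\Phi$. Hence $(ab)^3=1$ and $\langle a,b\rangle$ acts freely.

Table \ref{cycles} in Section \ref{s:table} lists eight cycles obtained by applying $c$ and $b$ alternately. Each has ten distinct entries, and every basic flag appears in one of them, up to a factor in $E$. Since $E$ commutes with $b$ and $c$, it follows that $(bc)^5=1$ and that $\langle b,c\rangle$ acts freely.

Finally, the action is transitive because $b$ sends $t'_0\in\Phi_2$ to $q_4\in\Phi_1$.
\end{proof}

\section{Proof of Theorem \ref{main_closed}}
\label{proof_closed}

We will study the finite subgroups of $\Lambda$ through their action on the set $\overline\Phi=\Phi/V$, which has $120$ elements.

Two adjacent generators of $\Lambda$ are conjugate in the dihedral group that they generate, since all labels are odd. Hence every reflection is conjugate to $e$. The same conjugations carry each of the products $ac$, $ad$, $ae$, $be$ to the next, and also carry $be$ to $bd$ and to $ce$. We call the elements of this conjugacy class \emph{half-turns}.

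\begin{lemma}
\label{fixed}
\begin{enumerate}
\item Reflections have no fixed points in $\overline\Phi$, and neither do $ab$, $bc$, $cd$ and $de$.
\item A half-turn $s$ has exactly $8$ fixed points in $\overline\Phi$. If $\varphi\in\Phi$ lies over one of them, then $s\varphi=\sigma\varphi$ or $s\varphi=\mu\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reflection $e$ has no fixed point in $\overline\Phi$ because $E$ acts freely on $\Phi$. The four products have odd order and no fixed point in $\Phi$. As $V$ is a $2$-group commuting with them, they have none in $\overline\Phi$.

For (2) we may take $s=ce$. The image of $\varphi$ is fixed by $s$ exactly when $c\varphi\in eV\varphi$. By \eqref{c_action} this happens only on the $E$-orbits of $p_0$ and $\bp_0$, where $s\varphi=\sigma\varphi$, and on those of $p'_0$ and $\bp'_0$, where $s\varphi=\mu\varphi$. Each of these orbits gives two points of $\overline\Phi$.
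\end{proof}

\begin{lemma}
\label{icosahedral}
Let $H$ be one of the groups $\langle a,b,c\rangle$, $\langle b,c,d\rangle$ and $\langle c,d,e\rangle$. The stabilizer in $H$ of any point of $\overline\Phi$ has order $2$ and is generated by a half-turn.
\end{lemma}

\begin{proof}
The group $H$ is the full icosahedral group $A_5\times\{\pm1\}$. Its involutions are $-1$, the reflections, and the involutions of $A_5$, which are half-turns. By Lemma \ref{fixed}(1), a point stabilizer is a $2$-group containing no reflection. The product of $-1$ and a half-turn of $H$ is a reflection. So the stabilizer is trivial, or $\{\pm1\}$, or a subgroup of $A_5$ of order $2$ or $4$.

A half-turn has a centralizer of order $8$ in $H$. It therefore fixes $0$, $0$, $4$ and $6$ points in an orbit of these four types respectively. It fixes $8$ points altogether, so there are two orbits of the third type. Each has $60$ points, and together they exhaust $\overline\Phi$.
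\end{proof}

\begin{lemma}
\label{free}
Each of $K_1$, $K_2$, $K_3$ and $K_4$ acts freely on $\Phi$.
\end{lemma}

\begin{proof}
For $K_1$ this is true by construction. In particular, reflections and half-turns have no fixed points in $\Phi$. An element of prime order in $K_3$ is a reflection, a half-turn, or a power of $ab$ or $de$, so $K_3$ acts freely. By Lemma \ref{icosahedral}, a non-trivial element of $K_4$ with a fixed point in $\Phi$ would be a half-turn, so $K_4$ acts freely too.

Let $\mathcal O\subset\Phi$ be an orbit of $K_2$. By Lemma \ref{icosahedral}, its image in $\overline\Phi$ has at least $60$ points and contains a fixed point of $ac$. We claim that $\mathcal O$ is invariant under $V$. This will give $|\mathcal O|\geq 240=|K_2|$, as required.

From \eqref{c_action} we have $acq_0=\mu q_0$ and $acq'_0=\sigma q'_0$, and likewise for $\bq_0=aq_0$ and $\bq'_0=aq'_0$. This accounts for all $8$ fixed points of $ac$ in $\overline\Phi$. Since $a,e\in K_2$, the orbit $\mathcal O$ meets $Vq_0$ or $Vq'_0$.

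Suppose that $\mathcal O$ meets $Vq_0$. Then $\mu\mathcal O=\mathcal O$. By row C of Table \ref{cycles}, $\mathcal O$ meets $Vt_1$. Applying $a$ and then $b$ shows that it meets $Vt_4$ and $Vp_0$. As $cep_0=\sigma p_0$, we also have $\sigma\mathcal O=\mathcal O$.

Suppose that $\mathcal O$ meets $Vq'_0$. Then $\sigma\mathcal O=\mathcal O$. By row D of Table \ref{cycles}, $\mathcal O$ meets $Vr_2$. Applying $a$ and then $b$ shows that it meets $Vr_3$ and $V\bp'_0$. As $ce\bp'_0=\mu\bp'_0$, we also have $\mu\mathcal O=\mathcal O$. This proves the claim.
\end{proof}

By Lemmas \ref{manifold} and \ref{free} and Equation \eqref{chi1}, $X=X(\Phi)$ is a compact connected hyperbolic $4$-manifold with totally geodesic boundary, and
\[
\chi(X)=\frac{480}{120}=4.
\]
It is non-orientable. Indeed, the flags $T_0$ and $P_1$ differ by a rotation of $D$, so a word of even length in $c,d,e$ carries $t_0$ to $p_1$, whereas $bt_0=p_1$.

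Since $\zeta$ commutes with $\Lambda$, the map $(y,\varphi)\mapsto(y,\zeta\varphi)$ is an isometric involution of $X$, which we also denote by $\zeta$.

\begin{lemma}
\label{zetafree}
The involution $\zeta$ has no fixed point on $\partial X$.
\end{lemma}

\begin{proof}
Suppose that $\zeta$ fixes the point $(y,\varphi)$, where $y$ lies in a truncation facet. Then $\zeta\varphi=w\varphi$ for some $w$ in the stabilizer of $y$ in $\Lambda$. This stabilizer is contained in a group $\Lambda_T$, where $T$ consists of three elements of $\{a,b,c,d\}$ or of $\{b,c,d,e\}$. By Lemma \ref{free}, $w$ is an involution, and it fixes the image of $\varphi$ in $\overline\Phi$.

If $\Lambda_T$ is icosahedral, then $w$ is a half-turn by Lemma \ref{icosahedral}. Otherwise $\Lambda_T$ is the product of a group of order $2$ and a dihedral group of order $6$ or $10$. Then $w$ is a reflection or a half-turn, and the former is excluded by Lemma \ref{fixed}(1). In both cases Lemma \ref{fixed}(2) gives $w\varphi\in\{\sigma\varphi,\mu\varphi\}$, a contradiction.
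\end{proof}

Applying Lemma \ref{closeup} to $X$ and $\zeta$ yields a closed hyperbolic $4$-manifold with Euler characteristic $4$. It contains the interior of $X$, so it is non-orientable, and its orientable double cover has Euler characteristic $8$.

For the general statement, write $\partial X=\partial_1X\sqcup\partial_2X$, with one part for each truncation facet of $\Delta$. Both parts are invariant under $\zeta$. Given $k\geq1$, take copies $X_1,\ldots,X_k$ of $X$. Glue $X_j$ to $X_{j+1}$ by the identity, along $\partial_1X$ if $j$ is odd and along $\partial_2X$ if $j$ is even. Then close up the remaining boundary using $\zeta$. The result is closed, connected and non-orientable with Euler characteristic $4k$, and its orientable double cover has Euler characteristic $8k$. \qed

\section{Proof of Theorem \ref{main_cusped}}
\label{proof_cusped}

Now let $\Lambda$ be the Coxeter group generated by $x_1,x_2,y_1,y_2,y_3$, in which the $x_i$ commute with each other, the $y_j$ commute with each other, and $x_iy_j$ has order $4$ if $i=j$ and order $3$ otherwise.

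The $y_j$ give an identity block in $G$. Its Schur complement has zero diagonal and off-diagonal entries $-(1+2\sqrt2)/4$, so $G$ has signature $(4,1)$. Among the ten triples of generators, six have type $B_3$ (order $48$), three have type $A_3$ (order $24$), and one has type $A_1^3$ (order $8$). Omitting $x_1$ or $x_2$ leaves the Euclidean diagram $\widetilde B_3$. Omitting $y_j$ leaves a cycle, with labels $(4,3,3,3)$ if $j=1,2$ and labels $(4,3,4,3)$ if $j=3$. These cycles are diagrams of compact hyperbolic tetrahedra.

Thus $\Delta$ has two ideal vertices and three truncation facets $\Delta_1,\Delta_2,\Delta_3$, where $\Delta_j$ corresponds to omitting $y_j$. By \eqref{euler},
\[
\chi(\Lambda)=1-\frac52+\frac{23}{12}-\frac38=\frac1{24}.
\]

We reduce modulo $7$, using the homomorphism $\Z[\frac12,\sqrt2]\to\F_7$ which sends $\sqrt2$ to $3$. It sends $-\frac12$ to $3$ and $-\frac{\sqrt2}{2}$ to $2$. Equip $\F_7^3$ with the standard inner product. Assign the standard basis vectors to $y_1,y_2,y_3$, and assign
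\[
(2,3,3)\ \text{ to } x_1,\qquad (3,2,3)\ \text{ to } x_2.
\]
The last two are orthogonal unit vectors. Hence the Gram matrix of these five vectors is the reduction of $G$, and the reflections in them define a homomorphism $\rho\colon\Lambda\to\Or(3,\F_7)$.

Let $L<\Or(3,\F_7)$ be the kernel of the spinor norm. It has order $336$ and contains the reflection in any vector whose norm is a non-zero square. In particular it contains $\rho(\Lambda)$. Choose a subgroup $U<L$ of order $7$, and let $\Lambda$ act via $\rho$ on the set $\Phi=L/U$ of $48$ cosets.

\begin{lemma}
\label{free7}
Every finite $\Lambda_T$ acts freely on $\Phi$, and those of type $B_3$ act transitively.
\end{lemma}

\begin{proof}
We may assume that $|T|=3$. The corresponding principal minor of $G$ is $\frac14$, $\frac12$ or $1$, so the three vectors assigned to $T$ form a basis of $\F_7^3$. In this basis, $\rho|_{\Lambda_T}$ is the reduction of the reflection representation of $\Lambda_T$, whose matrices have entries in $\Z[\sqrt2]$. An element of finite order in the kernel of reduction has order a power of $7$. As $|\Lambda_T|$ divides $48$, it follows that $\rho$ is injective on $\Lambda_T$ and that $\rho(\Lambda_T)$ meets every conjugate of $U$ trivially. The second claim follows by counting.
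\end{proof}

By Lemma \ref{manifold}, $X=X(\Phi)$ is a cusped hyperbolic $4$-manifold with compact totally geodesic boundary, and $\chi(X)=48/24=2$. The determinant is trivial on $U$, so it gives a $2$-colouring of $\Phi$, and we use this to orient $X$. Let $M_j$ be the part of $\partial X$ tiled by the $48$ copies of $\Delta_j$. The diagram of $\Delta_j$ contains $B_3$, so $M_j$ is connected by Lemma \ref{free7}.

Let $\kappa$ be the symmetry of the Coxeter diagram which interchanges $x_1$ with $x_2$ and $y_1$ with $y_2$. It induces an isometry of $\Delta$, also denoted by $\kappa$. This isometry preserves orientation, because it permutes the basis $(n_s)$ evenly. Let $g\in\Or(3,\F_7)$ interchange the first two coordinates. This is the reflection in a vector of norm $2=3^2$, so $g\in L$. Moreover $g\rho(s)g^{-1}=\rho(\kappa(s))$ for every generator $s$. Hence
\[
\iota(y,\varphi)=(\kappa y,g\varphi)
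\]
defines an isometric involution of $X$. It reverses orientation, since $\det g=-1$. It interchanges $M_1$ and $M_2$, and it preserves $M_3$.

\begin{lemma}
\label{iotafree}
The involution $\iota$ has no fixed point on $M_3$.
\end{lemma}

\begin{proof}
Suppose that $\iota$ fixes the point $(y,\varphi)$, where $y\in\Delta_3$. Then $\kappa y=y$. The set $T$ of generators whose facets contain $y$ is a proper $\kappa$-invariant subset of $\{x_1,x_2,y_1,y_2\}$. It is therefore contained in a set $T'$ equal to $\{x_1,x_2\}$ or $\{y_1,y_2\}$, and we have $g\varphi=\rho(w)\varphi$ for some $w\in\Lambda_{T'}$.

The involution $g$ normalizes $\rho(\Lambda_{T'})\cong(\Z/2\Z)^2$, so $g^{-1}\rho(w)$ lies in a $2$-group. It fixes $\varphi$, so it also lies in a conjugate of $U$. Thus $g=\rho(w)$. This is impossible, because $\rho(\Lambda_{T'})$ is abelian and conjugation by $g$ interchanges its two generators.
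\end{proof}

Therefore $\iota$ restricts to a fixed point free, orientation-reversing involution of $\partial X$. By Lemma \ref{closeup} we obtain a cusped orientable finite volume hyperbolic $4$-manifold $W$ with $\chi(W)=2$. The boundary components $M_1$ and $M_2$ are identified to a closed embedded orientable totally geodesic submanifold $M\subset W$, isometric to $M_1$. It is non-separating because $X$ is connected. Finally, $\Delta_1$ has volume $0.085770\ldots$ by \cite{JKRT}, and so $\Vol(M)=48\,\Vol(\Delta_1)=4.1169\ldots$. \qed

\begin{rem}
\label{nonarith}
A totally geodesic hypersurface in a cusped arithmetic hyperbolic $4$-manifold arises from a quadratic form over $\Q$ (see \cite[\S 2]{CR}). On the other hand, $M$ covers the tetrahedral orbifold $(4,3,3,3)$, whose field of definition is $\Q(\sqrt2)$. Hence $W$ is not arithmetic.
\end{rem}

\begin{rem}
The submanifold $M$ lifts to every cyclic cover of $W$ dual to it. So the conclusion of Theorem \ref{main_cusped} holds with any positive even Euler characteristic in place of $2$.
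\end{rem}

\begin{rem}
If we glue $M_1$ to $M_2$ and leave $M_3$ alone, we exhibit $M_3$ as the entire totally geodesic boundary of a cusped orientable hyperbolic $4$-manifold with $\chi=2$. The volume of $M_3$ is $48\times0.222228\ldots=10.66\ldots$.
\end{rem}

We close with two questions that our constructions leave open. For the first, note that a torsion-free subgroup of finite index in $[3,5,3,5]$ has index divisible by $240$, and that Section \ref{s:action} provides one of index $480$.

\begin{quest}
Does $[3,5,3,5]$ have a torsion-free subgroup of index $240$? If so, can the boundary of the resulting manifold be closed up so as to give a closed hyperbolic $4$-manifold with $\chi=2$?
\end{quest}

\begin{quest}
Can a non-arithmetic cusped orientable hyperbolic $4$-manifold with $\chi=1$ contain a closed embedded orientable totally geodesic $3$-manifold?
\end{quest}

\section{The orbits of \texorpdfstring{$\langle b,c\rangle$}{<b,c>}}
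\label{s:table}

Each row of Table \ref{cycles} is obtained from its first entry by applying $c$ and $b$ alternately, starting with $c$ and using \eqref{c_action} and \eqref{b_action}. Applying $b$ to the last entry returns the first. Rows A to D involve ten basic flags each, and rows E to H involve five each. Together they involve all $60$.

\begin{table}[h]
\caption{The orbits of $\langle b,c\rangle$ on $\Phi$, up to the action of $E$}
\label{cycles}
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\setlength{\arraycolsep}{4pt}
$
\begin{array}{|c|cccccccccc|}
\hline
\mathrm{A}& r_0 & et_0 & ep_1 & q_2 & t'_3 & e\mu q'_4 & er'_2 & q'_1 & \mu r'_4 & \zeta\bp'_2\\ \hline
\mathrm{B}& r'_0 & et'_0 & eq_4 & \sigma t_3 & \sigma p_4 & eq_3 & et'_4 & p'_3 & e\mu p'_1 & \mu q'_2\\ \hline
\mathrm{C}& q_0 & \mu\bq_0 & e\zeta\bq_3 & \mu\bp_4 & e\bp_3 & e\mu t_1 & e\mu p_2 & \mu r_1 & \sigma\bp'_3 & t'_1\\ \hline
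\mathrm{D}& q'_0 & \sigma\bq'_0 & e\bq'_4 & e\zeta t'_2 & e\zeta q_1 & \zeta r_2 & \bp'_4 & e\mu\bq'_3 & \zeta\bq'_1 & \mu r'_3\\ \hline
\mathrm{E}& p_0 & e\sigma p_0 & e\sigma t_4 & \sigma p_3 & \sigma t_2 & \mu\bq_4 & e\zeta\bq_4 & et_2 & ep_3 & t_4\\ \hline
\mathrm{F}& \bp_0 & e\sigma\bp_0 & \zeta\bp_2 & \sigma r_4 & \mu\bp'_1 & e\mu\bq'_2 & \zeta\bq'_2 & e\zeta\bp'_1 & er_4 & e\mu\bp_2\\ \hline
\mathrm{G}& p'_0 & e\mu p'_0 & p'_4 & e\mu q'_3 & er'_1 & p'_2 & e\mu p'_2 & \mu r'_1 & q'_3 & e\mu p'_4\\ \hline
\mathrm{H}& \bp'_0 & e\mu\bp'_0 & e\sigma r_3 & e\zeta\bq_1 & \mu\bq_2 & e\mu\bp_1 & \bp_1 & e\bq_2 & \sigma\bq_1 & \zeta r_3\\ \hline
\end{array}
$
\end{center}
\end{table}

\end{document}
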